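\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\gap}{gap}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\renewcommand{\arraystretch}{1.2}
\allowdisplaybreaks

\title[Successive minima of inhomogeneous forms]{Positive values of inhomogeneous quadratic forms of type $(1,4)$:\\ the critical forms and the successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a real quadratic form of type $(1,4)$ and determinant $D$, and let $c\in\R^5$. We prove that $0<Q(x+c)\le(4|D|)^{1/5}$ is soluble in $x\in\Z^5$, apart from exactly fifteen explicit classes of pairs $(Q,c)$. This sharpens Kahlon's theorem $\Gamma_{1,4}=8$ and answers the questions on equality and isolation left open there: three classes attain $8$, and the next minimum is $512/81$. The first nine minima are determined. We also find the asymptotic behaviour of the whole sequence of minima. For every indefinite type in $n\ge3$ variables, the $k$th minimum is asymptotic to $\gamma_nk^{-1/2}$, where $\gamma_n>0$ depends only on $n$. The proofs use strong approximation, Gauss sums and bounds for gaps between quadratic residues, and they need no machine verification.
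\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Q$ be a real indefinite quadratic form of type $(r,s)$ in $n=r+s$ variables, with determinant $D\ne0$. For $c\in\R^n$ we call $F(x)=Q(x+c)$ a \emph{shifted form}, and we put
\[
P=\inf\{F(x):x\in\Z^n,\ F(x)>0\},\qquad \mu(F)=P^n/|D|.
\]
Two shifted forms are \emph{equivalent} if $F'(x)=\lambda F(Ux+b)$ with $\lambda>0$, $U\in GL_n(\Z)$ and $b\in\Z^n$. They then have the same $\mu$. The supremum of $\mu$ is the classical constant $\Gamma_{r,s}$. For $n\ge3$ the distinct positive values of $\mu$ form a sequence
\[
\Gamma_{r,s}=\Gamma^{(1)}_{r,s}>\Gamma^{(2)}_{r,s}>\cdots,
\]
the \emph{successive minima} of the type.

The last of the constants $\Gamma_{r,s}$ to be found was $\Gamma_{1,4}$. Upper bounds $32$, $16$ and $12$ are due to Jackson~\cite{Jackson}, Dumir and Sehmi~\cite{DS}, and Raka and Rani~\cite{RR}. Bhardwaj, Kathuria and Raka~\cite{BKR} obtained the value $8$, conjectured by Bambah, Dumir and Hans-Gill, in many cases, and gave examples attaining it. Kahlon~\cite{Kahlon} then proved $\Gamma_{1,4}=8$ with the help of computer certificates. That paper asks for the complete list of critical forms, and whether its extremal form is isolated. Results beyond the first minimum exist for a few other types, such as $(2,3)$~\cite{BDH} and $(1,2)$~\cite{DHG}. We answer both questions for type $(1,4)$, and we continue the classification down to half the critical constant.

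Write $\bar x=x+\frac12$, and put
\begin{gather*}
H_0=x_1x_2,\qquad H_1=\tfrac12(\bar x_1^2-\bar x_2^2),\qquad N(x,y)=x^2+xy+y^2,\\
T=x_3^2+x_4^2+x_5^2+x_3x_4+x_3x_5+x_4x_5,\qquad \bar T=T(\bar x_3,\bar x_4,\bar x_5).
\end{gather*}

\begin{theorem}\label{thm:main}
Let $Q$ have type $(1,4)$ and let $c\in\R^5$. The inequality
\[
0<Q(x+c)\le(4|D|)^{1/5}
\]
has no solution $x\in\Z^5$ if and only if $Q(x+c)$ is equivalent to one of the fifteen pairwise inequivalent forms of Table~\ref{tab:main}. The minima $\Gamma^{(1)}_{1,4},\dots,\Gamma^{(9)}_{1,4}$ are
\[
8,\quad \frac{512}{81},\quad \frac{16807}{3072},\quad \frac{16}3,\quad \frac{81}{16},\quad \frac{371293}{82944},\quad \frac{16807}{4096},\quad \frac{161051}{40000},\quad 4 .
\]
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llrc}
\toprule
$\mu$ & $F$ \quad($i=0,1$) & $32|D|$ & $P$\\
\midrule
$8$ & $H_i-T$ & $4$ & $1$\\
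 & $2\bar x_1^2-4x_2^2-\bar T$ & $128$ & $2$\\
$512/81$ & $3H_i-N(x_3,x_4)-3x_5^2$ & $162$ & $2$\\
$16807/3072$ & $H_0-N(x_3,x_4)-\frac12\bar x_5^2$ & $3$ & $7/8$\\
$16/3$ & $H_i-N(x_3,x_4)-x_5^2$ & $6$ & $1$\\
$81/16$ & $4H_i-4N(x_3,x_4)-x_5^2$ & $1536$ & $3$\\
$371293/82944$ & $3H_0-N(x_3,x_4)-\frac32\bar x_5^2$ & $81$ & $13/8$\\
$16807/4096$ & $H_0-x_3^2-x_4^2-\frac12\bar x_5^2$ & $4$ & $7/8$\\
 & $16H_0-4x_3^2-4x_4^2-(x_3+x_4+2\bar x_5)^2$ & $2^{17}$ & $7$\\
 & $16\bar x_1^2-x_2^2-8\bar T$ & $2^{17}$ & $7$\\
$161051/40000$ & $5H_0-x_3^2-\frac52(\bar x_4^2+\bar x_5^2)$ & $1250$ & $11/4$\\
\bottomrule
\end{tabular}
\caption{All classes of type $(1,4)$ with $\mu>4$.}\label{tab:main}
\end{table}

The proof does not use $\Gamma_{1,4}=8$, so it also gives a new proof of that result. Our second theorem describes the rest of the sequence, and it holds for every type.

\begin{theorem}\label{thm:spec}
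For each $n\ge3$ there is $\gamma_n>0$ such that the following holds for all indefinite types $(r,s)$ with $r+s=n$. The positive values of $\mu$ form a decreasing sequence of rational numbers, each attained by finitely many classes, and
\[
\Gamma^{(k)}_{r,s}\sim\gamma_n\,k^{-1/2}\qquad(k\to\infty).
\]
\end{theorem}

The range $n\ge3$ cannot be enlarged (Remark~\ref{rem:two}). Discreteness of the minima of rational forms is an older theme (see Vulakh~\cite{Vulakh}); the contribution here is the asymptotic formula. The closest earlier result is that of Gamburd, Ghosh, Sarnak and Whang~\cite{GGSW}. They show that the Markoff spectrum of homogeneous ternary forms has $\sim\gamma X\log X$ points above $1/X$, counted with multiplicity. We count distinct values, and the shifts raise the order of growth to $X^2$.

\subsection*{The difficulty}
The values of a rational shifted form lie in an arithmetic progression, and $P$ can be large for two reasons. The progression may be badly placed relative to $0$, or congruence obstructions may remove its first few positive terms. Obstructions force a large determinant, but the gain in $P^5$ can make up for this, as the two classes with $32|D|=2^{17}$ show. Both effects must therefore be controlled exactly.

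\subsection*{The new ingredients}
Congruence methods in this subject go back to Watson~\cite{Watson57,Watson62}, and the local--global principle that we use is classical. We add a comparison between $2$-adic obstructions and the determinant (Lemma~\ref{lem:two}), and an explicit gap bound for squares to a composite modulus (Lemma~\ref{lem:gap}). Together they show that a form with $\mu>4$ is obstructed at no more than one prime. For Theorem~\ref{thm:spec} we follow~\cite{GGSW} in separating a highly ramified part of the determinant from a squarefree part. The new step is the equidistribution of the least positive value as the squarefree part varies.

\subsection*{Outline of the proof}
Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:reduction} reduces the inequality $\mu>4$ to seven cases. In Section~\ref{sec:cases} a Gauss sum locates the progression in each case. Section~\ref{sec:end} counts the resulting classes and proves Theorem~\ref{thm:main}. Section~\ref{sec:spec}, which depends only on Section~\ref{sec:tools}, proves Theorem~\ref{thm:spec}.

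\subsection*{The role of computation}
All numerical comparisons appear in the text, and each can be checked by hand or with a pocket calculator.

\section{Normal form and tools}\label{sec:tools}

\subsection{The normal form}
Let $n\ge3$. Margulis and Mohammadi~\cite{MM} show that $F(\Z^n)$ is dense in $\R$ unless $Q$ is a multiple of a rational form and $c\in\Q^n$. In the dense case $\mu=0$ and the inequality of Theorem~\ref{thm:main} is soluble. So we assume that $Q$ and $c$ are rational.

The following terms apply to shifted forms on $L=\Z^n$ and on $L_p=\Z_p^n$. We call $F$ \emph{integral} if all differences $F(x)-F(0)$ lie in the ground ring, and \emph{primitive} if they generate it. For integral $F$ the bilinear form $B(x,y)=Q(x+y)-Q(x)-Q(y)$ is integral, and $2B(c,x)\equiv B(x,x)\pmod2$. Thus $2c$ lies in the dual lattice $L^*$, and $Q$ determines $c$ modulo $L^*$. We call $F$ \emph{even} if all $B(x,x)$ are even, in which case $c\in L^*$, and \emph{odd} otherwise. We call it \emph{unimodular} if $\det B$ is a unit; then $Q$ determines $c$ modulo $L$. The sign $\cong$ denotes equivalence with $\lambda=1$. Sums of forms are in disjoint variables, $u$ denotes a unit, and $g$ denotes an integral shifted form.

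After scaling, $F$ is primitive. Put $d=|\det B|=2^n|D|$, and define $\theta\in(0,1]$ by $F(L)\subset\theta+\Z$. Then
\begin{equation}\label{eq:mu}
\theta\in\tfrac1{8d}\Z,\qquad \mu=(2P)^n/d .
\end{equation}
There are finitely many classes of lattices with given $n$ and $d$, and hence finitely many classes of $F$. Let $R_p=F(L_p)$, and let $R\subset\theta+\Z$ be the set of rationals lying in every $R_p$. We call $F$ \emph{full} at $p$ if $R_p=F(0)+\Z_p$.

We use the following standard facts~\cite[\S\S91--93, 101, 104]{OM}.
\begin{enumerate}
\item[(I1)] A $\Z_p$-lattice is diagonalisable if $p$ is odd. If $p=2$, it is a sum of unary forms and forms $2^kxy$, $2^kN(x,y)$. A unimodular lattice is determined by its rank and determinant if $p$ is odd, and by its quadratic space and parity if $p=2$.
\item[(I2)] Over $\Q_p$, the spinor norms of rotations fill $\Q_p^\times$ in dimension at least $3$. In dimension $2$ they are the $a$ with $(a,-\det)_p=1$.
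\item[(I3)] For an indefinite rational space $V$ of dimension at least $3$, the spinor norms of $SO(V)$ fill $\Q^\times$. The spinor kernel $O'(V)$ is dense in the restricted product of the $O'(V_p)$ (strong approximation).
\end{enumerate}

\subsection{Local values}
For odd $p$ write $F\cong\sum a_i(x_i+c_i)^2$, where $a_i$ and $b_i=2a_ic_i$ lie in $\Z_p$.

\begin{lemma}[Odd primes]\label{lem:odd}
Let $p$ be odd and let $F$ be integral over $\Z_p$.
\begin{enumerate}
\item $F$ is full if $p\mid a_i$ and $p\nmid b_i$ for some $i$, if three $a_i$ are units, or if four $a_i$ have valuations $0,0,1,1$. In particular it is full if $n=4$ and $v_p(d)\le2$.
\item Let $F$ be primitive and not full. Then either $R_p$ contains $p-1$ classes modulo $p$, or $F\cong ux^2+pg$. In the latter case we call $p$ \emph{thin}.
\item If moreover $n=5$, then $v_p(d)\ge4$. If $v_p(d)=4$, then $F\cong ux^2+pg$ with $g$ unimodular. If $v_p(d)\le5$, then $R_p\subset\Z_p$. If $v_p(d)\le6$, then $R_p$ contains a set $\{t_0+ux^2+py:x,y\in\Z_p\}$.
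\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first case is Hensel's lemma. If it does not apply, then $c_i\in\Z_p$ whenever $v_p(a_i)\le1$, and these shifts can be removed. A unimodular ternary form splits off $xy$. A unimodular binary form represents every unit, so in the third case all elements of valuation $0$ or $1$ are represented, and hence all of $\Z_p$.

(2) Here $p\mid a_i$ implies $p\mid b_i$, so some $a_i$ is a unit by primitivity. Two units give the first alternative, and exactly one gives the second.

(3) If $v_p(d)\le5$, then (1) leaves only the valuations $(0,1,1,1,1)$, $(0,1,1,1,2)$ and $(0,0,1,2,2)$. In each case $F(0)=\sum b_i^2/4a_i\in\Z_p$. For the last claim, any $p-1$ classes contain a translate of the squares modulo $p$, and in the thin case $g$ is full by~(1).
\end{proof}

\begin{lemma}[Blocks]\label{lem:blocks}
An integral shifted form over $\Z_2$ is equivalent to a sum of \emph{blocks}. Each block is $2^k$ times a full form in one or two variables, or $2^kN(x,y)$, or a \emph{square} $2^kux^2$. We call $k\ge0$ the \emph{level} of the block and of its variables. If $F$ is primitive, then $R_2$ contains a class modulo $8$.
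\end{lemma}
\begin{proof}
Use (I1), and consider a summand $ax^2+bx$, up to a constant. If $v_2(b)>v_2(a)$, it is a translate of $ax^2$. By Hensel's lemma its values fill $b\Z_2$ if $v_2(b)<v_2(a)$, and $2b\Z_2$ if $v_2(b)=v_2(a)$. In a binary summand with quadratic part $2^kxy$ or $2^kN$, a linear part divisible by $2^k$ can be removed by translation. Otherwise the values fill the ideal generated by the linear part. Finally, a primitive form has a block of level $0$, and $N$ represents all units while $ux^2$ represents all of $u+8\Z_2$.
\end{proof}

\subsection{The local--global principle}
Call $p$ \emph{flexible} if the stabiliser of $L_p+c$ in the orthogonal group contains a reflection, and rotations of every unit spinor norm. This holds if $F$ has a summand $p^k\phi$ with $\phi$ an unshifted unimodular binary form: use the reflections in the vectors at which $\phi$ is a unit. It therefore holds if $F$ has a summand $p^kg$ with $g$ unimodular in at least three variables, since such a $g$ splits off such a $\phi$.

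The next result is the usual consequence of strong approximation; compare~\cite{JW,Kneser} and, for cosets,~\cite[\S4]{CO}.

\begin{proposition}\label{prop:lg}
Let $F$ be integral and indefinite, with $n\ge3$.
\begin{enumerate}
\item Every nonzero $t\in R$ is a value of $F$, except possibly when $n=3$ and $v_p(tD)$ is even for every odd flexible $p$.
\item Suppose that every prime is flexible. If $F'$ has the same type as $F$ and $F'\cong F$ over every $\Z_p$, then $F'\cong F$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By the theorems of Hasse--Minkowski and Witt, there are $y\in V=\Q^n$ with $Q(y)=t$ and rotations $\sigma_p$, almost all trivial, with $\sigma_py\in L_p+c$. Let $j_p$ be their spinor norms. We claim that, for a suitable choice, there is $a\in\Q^\times$ such that each $aj_p$ is the spinor norm of a rotation $\eta_p$ fixing $y$.

For $n\ge4$ take $a=1$, by (I2). For $n=3$ let $v_{p_0}(tD)$ be odd, with $p_0$ odd and flexible. Multiplying $\sigma_{p_0}$ by an element of the stabiliser, we can arrange that $\prod_p(j_p,-tD)_p=1$. By~\cite[Ch.~III, Theorem~4]{Serre}, some $a\in\Q^\times$ has $(a,-tD)_p=(j_p,-tD)_p$ for all $p$, and the claim follows from (I2).

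Let $\gamma\in SO(V)$ have spinor norm $a$. Then $\sigma_p\eta_p\gamma^{-1}\in O'(V_p)$ carries $\gamma y$ into $L_p+c$. This is an open condition, and the identity satisfies it for almost all $p$. By (I3), an element of $O'(V)$ carries $\gamma y$ into $L+c$.

(2) We may place both cosets in $V$, with $L_p'+c'=\sigma_p(L_p+c)$ for rotations $\sigma_p$, almost all trivial. After a rational rotation of $L'+c'$, all their spinor norms are units. After multiplication by elements of the stabilisers, they are trivial. Now apply (I3).
\end{proof}

\subsection{Gauss sums}
Write $\e(x)=e^{2\pi ix}$. For integral $F$, the function $\varphi(y)=F(y)-F(0)\bmod1$ is well defined on $L^*/L$. Van der Blij's formula (\cite{Blij}; see~\cite{DT} for arbitrary determinant) states that
\[
\sum_{y\in L^*/L}\e(F(y))=\sqrt d\;\e\bigl(\tfrac{r-s}8\bigr).
\]
It is usually stated with $2c$ a characteristic vector of $L$; changing $c$ by an element of $L^*$ only permutes the terms. For type $(1,4)$ it gives
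\begin{equation}\label{eq:beta}
\theta\equiv\tfrac58-\beta\pmod1,\qquad\text{where}\quad \e(\beta)=d^{-1/2}\sum_{y\in L^*/L}\e(\varphi(y)).
\end{equation}
We have $\beta=\sum_p\beta_p$, where $\beta_p$ comes from $L_p^*/L_p$ and is additive over summands.

\begin{lemma}\label{lem:beta}
For groups of order at most $7$ the possible values of $\beta$ are as follows.
\begin{center}
\begin{tabular}{cl@{\qquad}cl}
\toprule
Group & $\beta$ & Group & $\beta$\\
\midrule
$0$ & $0$ & $(\Z/2)^2$ & $0,\ \pm\frac14,\ \frac12$\\
$\Z/2$ & $\pm\frac18$ & $\Z/5$ & $0,\ \pm\frac1{10},\ \pm\frac15,\ \frac12$\\
$\Z/3$ & $\pm\frac1{12},\ \pm\frac14$ & $\Z/6$ & $\pm\frac1{24},\ \pm\frac18,\ \pm\frac5{24},\ \pm\frac38$\\
$\Z/4$ & $0,\ \pm\frac18,\ \pm\frac38$ & $\Z/7$ & $\pm\frac1{28},\ \pm\frac3{28},\ \pm\frac14,\ \pm\frac9{28}$\\
\bottomrule
\end{tabular}
\end{center}
The values $\pm\frac18$ on $\Z/2$, $-\frac14$ on $\Z/3$ and $-\frac38$ on $\Z/4$ occur only for $\varphi(y)=\pm y^2/4$, $-y^2/3$ and $5y^2/8$ respectively. The value $-\frac14$ on $(\Z/2)^2$ occurs only for two unary summands, each with $\beta=-\frac18$.
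\end{lemma}
\begin{proof}
On $\Z/p$ with $p$ odd, $\varphi(y)=a(y^2+2by)/p$. The normalised sum is $\leg ap\e(-ab^2/p)$, multiplied by $i$ if $p\equiv3\pmod4$. On $\Z/2$ we have $\varphi(1)=\pm\frac14$. On $\Z/4$ we have $\varphi(y)=\pm(y^2+2by)/8$ and $\beta=\pm(1-b^2)/8$. An indecomposable binary summand with group $(\Z/2)^2$ has $2\varphi=0$, so its sum is real. The rest follows by additivity.
\end{proof}

\subsection{Uniform residue gaps}
Let $\gap(M)$ be the largest difference between consecutive members of $\{ux^2+My:x,y\in\Z\}$, maximised over $u$ prime to $M$. Thus $\gap(1)=1$, $\gap(3)=2$ and $\gap(4)=\gap(5)=3$.

\begin{lemma}\label{lem:gap}
Let $q$ be odd and squarefree. Then $\gap(q)^5\le q^4/8$ if $q\ge7$, and $\gap(4q)^5\le64q^4$ if $q\ge3$.
\end{lemma}
\begin{proof}
Take $(M,h)=(q,2^{-8/5}q^{4/5})$ or $(4q,2^{1/5}q^{4/5})$, so that $h\le q$. Suppose that there is a gap of length at least $2h$, with midpoint $x_0$. Let $w(t)$ count the solutions of $ux^2\equiv t\pmod M$, and expand $w(t)=\sum\hat w(\xi)\e(\xi t)$ over $\xi\in\frac1M\Z/\Z$. The coefficients are Gauss sums. For $\xi$ of exact denominator $k$, $2k$, $4k$ with $k\mid q$, their absolute values are $k^{-1/2}$, $0$, $(2k)^{-1/2}$.

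Let $\Lambda(x)=\max(0,h-|x|)$, so that $\hat\Lambda\ge0$ and $\hat\Lambda(0)=h^2$. Since $\sum_tw(t)\Lambda(t-x_0)=0$, Poisson summation gives
\[
h^2\le\sum_{0\ne\xi\in\frac1M\Z}|\hat w(\xi)|\hat\Lambda(\xi),\qquad
\psi(k):=\sum_{0\ne\xi\in\frac1k\Z}\hat\Lambda(\xi)=r_k(k-r_k)\le\frac{k^2}4,
\]
where $r_k\in[0,k)$ is the remainder of $h$ modulo $k$. Put $\lambda(k)=k^{-1/2}\prod_{p\mid q/k}(1-p^{-1/2})$. For fixed $l\mid q$ we have $\sum_{l\mid k\mid q}\lambda(k)=l^{-1/2}$. In the two cases we therefore obtain
\[
h^2\le\sum_{k\mid q}\lambda(k)\psi(k),\qquad
h^2\le\sum_{k\mid q}\lambda(k)\Bigl(\psi(k)+\frac{\psi(4k)-\psi(2k)}{\sqrt2}\Bigr).
\]
The factor of $\lambda(q)$ is $h(q-h)$, respectively $h(q-h)+\sqrt2qh$. The factor of any other $\lambda(k)$ is at most $\frac14k^2$, respectively $(\frac14+2\sqrt2)k^2$. Moreover
\[
\sum_{k\mid q,\ k<q}\lambda(k)k^2=\kappa q^{3/2},\qquad \kappa=\prod_{p\mid q}(1+p^{-3/2}-p^{-2})-1 .
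\]
Dividing by $h^2$, we find
\begin{equation}\label{eq:gap}
1+q^{-1/2}\le Aq^{-3/10}+\tfrac73\kappa q^{-1/10},
\end{equation}
with $A=3.04$ for $M=q$ and $A=2.11$ for $M=4q$. The function $Aq^{-3/10}-q^{-1/2}$ decreases. So in each of the following ranges it suffices to contradict~\eqref{eq:gap} at the least $q$, using the stated bound for $\kappa$. Here $\omega(q)$ is the number of prime factors.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$M$ & $\omega(q)$ & $q\ge$ & $\kappa<$ & right side $<$ & left side $>$\\
\midrule
$4q$ & $1$ & $5$ & $0.05$ & $1.41$ & $1.44$\\
$4q$ & $2$ & $15$ & $0.14$ & $1.19$ & $1.25$\\
$q$ & $1$ & $23$ & $0.01$ & $1.205$ & $1.208$\\
$q$ & $2$ & $51$ & $0.12$ & $1.13$ & $1.14$\\
both & $3,4$ & $105$ & $0.2$ & $1.05$ & $1.09$\\
both & $\ge5$ & $15015$ & $0.7$ & $0.8$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The bounds for $\kappa$ hold because $p^{-3/2}-p^{-2}$ decreases. In the last row we use $\sum_{p\ge13}p^{-3/2}<11^{-1/2}$, which gives $1+\kappa<1.2\exp(11^{-1/2})$. For the remaining moduli, listing the squares gives
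\[
\begin{array}{c|ccccccccccc}
M&7&11&12&13&15&17&19&21&33&35&39\\\hline
\gap(M)&3&4&5&5&5&4&5&6&6&7&6
\end{array}
\]
and all these values satisfy the stated bounds.
\end{proof}

\section{Reduction to seven residual cases}\label{sec:reduction}

Until the end of Section~\ref{sec:end}, $F$ is primitive of type $(1,4)$ and $v=v_2(d)$. By Proposition~\ref{prop:lg}, $P$ is the least positive element of $R$. So $P\le G$, where $G$ is the largest difference between consecutive elements of $R$. By~\eqref{eq:mu}, the condition $\mu>4$ reads
\begin{equation}\label{eq:big}
8P^5>d .
\end{equation}

\subsection{\texorpdfstring{The prime $2$}{The prime 2}}
\begin{lemma}\label{lem:two}
Let $F$ be primitive in five variables over $\Z_2$, and not full. Then one of the following holds.
\begin{enumerate}
\item[(i)] $R_2$ contains a class modulo $2^j$, where $j\ge1$ and $v\ge5j+3$.
\item[(ii)] $R_2$ contains two consecutive classes modulo $4$, and $v\ge11$.
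\item[(C1)] $F\cong N+4g$ and $v\in\{6,7\}$.
\item[(C2)] $F\cong ux^2+4g$ and $v\in\{9,10\}$.
\item[(C3)] $F\cong ux^2+16g$ and $v=17$.
\item[(C4)] $F\cong ux^2+8N+32g$ and $v=17$.
\end{enumerate}
In \textup{(C1)}, $R_2=4g(0)+\{0,1,3\}+4\Z_2$. In \textup{(C2)}, $R_2=4g(0)+\{0,u\}+4\Z_2$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:blocks}, and let $0=k_1\le\dots\le k_5$ be the levels of the variables. Then
\[
v\ge k_1+\dots+k_5+(\text{number of square blocks}).
\]
The set $E=R_2-F(0)$ is closed under multiplication by squares. Since $E\ne\Z_2$, there is no full block of level $0$ or $1$. For the same reason, if $N$ occurs at level $0$, it is the only block of that level.

Call a list $[l_1,l_2,\dots]$ \emph{available} if $E$ contains all values of some form $\sum2^{l_i}u_ix_i^2$. As $N(x-y,2y)=x^2+3y^2$, the list $[k_1,\dots,k_5]$ is available, and the level of a full block may be repeated in it. In an available list we may delete an entry, add $2$ to an entry, or replace $k,k,k$ by $k,k+1,k+1$. For the last move, note that two of any three units satisfy $a\equiv b\pmod4$, and that
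\[
a(x+by)^2+b(x-ay)^2=(a+b)(x^2+aby^2).
\]
We shall use three rules.
\begin{enumerate}
\item[(R1)] If $[0,2]$ or $[0,1,1]$ is available, then $E$ contains an odd class modulo $4$.
\item[(R2)] If $[k,k+1,k+2]$ is available, then $E\supset2^k\Z_2^\times$.
\item[(R3)] If $[k,k+a,k+b,k+b']$ is available, with $0\le a\le b\le b'\le2$, $a\le1$ and $(a,b)\ne(0,2)$, then $E\supset2^k\Z_2$.
\end{enumerate}
The first two hold because $ux^2$ represents $u+8\Z_2$. For (R3) take $k=0$. The eight lists concerned all occur in the chains
\[
0000\to0011\to0123,\quad 0002\to0112\to0123,\quad 0001\to0111\to0122,\quad 0012\to0122 .
\]
Also $0122\to1222\to1233$. So $[0,1,2]$ and $[1,2,3]$ are available, and (R3) follows from (R2).

\emph{Case $(k_2,k_3)\in\{(0,0),(0,1),(1,1),(1,2)\}$.} By (R3), $k_4\ge3$. The first three variables contribute at least $2$ to $v$, since for $(0,0)$ all three are squares and for $(0,1)$ the third is. Hence $v\ge2+2k_4\ge8$. For $(0,1)$ and $(1,2)$, (R2) gives (i) with $j=1$. Otherwise $[0,1,1]$ and $[1,2,3]$ are available, so $E$ contains two consecutive classes modulo $4$, one of them $2+4\Z_2$. This is (ii) if $v\ge11$. If $v\le10$, then $k_4\le4$, and $[2,3,3,k_4]$ gives $E\supset4\Z_2$. So (i) holds with $j=1$.

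\emph{Case $k_2=0$, $k_3\ge2$.} If $F\cong N+4g$, then $E\supset\Z_2^\times$ and $v\ge6$, which gives (i) or (C1). Otherwise $F\cong ux^2+u'y^2+4g$ and $v\ge8$. By (R1) we have (i) if $v\ge13$. If $v\le12$, then $k_3\le3$ and $k_4\le4$, so $[2,2,k_3,k_4]$ gives $E\supset4\Z_2$. With (R1) this is (ii) if $v\ge11$. If $v\le10$, then $k_3=2$, and $E$ contains the classes of $0,u,u',u+u'$ modulo $4$. These include a class modulo $2$, so (i) holds.

\emph{Case $k_2=1$, $k_3\ge3$.} The first two blocks are squares, so $v\ge3+k_3+k_4+k_5\ge12$. If $k_3=3$, then $[1,2,3]$ gives $E\supset2+4\Z_2$. If $k_4\le4$, then $[2,3,k_3,k_4]$ gives $E\supset4\Z_2$. For $v=12$ both conditions hold, and for $13\le v\le16$ at least one does; this gives (i). If neither holds and $v=17$, then the third variable is a full block of level $4$, and $[2,3,4,4]$ gives $E\supset4\Z_2$. For $v\ge18$, (i) holds with $j=3$.

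\emph{Case $k_2=2$.} Here $F\cong ux^2+4g$, $v\ge9$ and $E\supset u+4\Z_2$. This is (i) if $v\ge13$. If $v\le12$, then $k_4\le3$, and $[2,2,k_3,k_4]$ gives $E\supset4\Z_2$. So (ii) or (C2) holds, with $R_2$ as stated.

\emph{Case $k_2\ge3$.} Here $v\ge13$. If $k_2=3$ and $k_4\le4$, or if there is a full block of level $3$, then (R3) gives $E\supset4\Z_2$ and (i) holds. Otherwise $v\ge17$, and equality forces (C3) or (C4). For $v\ge18$, (i) holds with $j=3$.

Finally, in (C1) the form $g$ has a block of level $0$, so $N+g$ is full. Hence $E$ contains $4\Z_2$ as well as the units, and $N$ is never $2$ modulo $4$.
\end{proof}

\subsection{The residual cases}
\begin{proposition}\label{prop:residual}
If $\mu>4$, then $F$ is full at all primes but at most one, and it falls under one of the following cases.
\begin{center}
\begin{tabular}{lccl}
\toprule
Case & not full at & $G\le$ & $d$\\
\midrule
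\textup{(A)} & none & $1$ & $1,\dots,7$\\
\textup{(B1)} & $3$ & $2$ & $81,\ 162,\ 243$\\
\textup{(B2)} & $5$ & $3$ & $625,\ 1250,\ 1875$\\
\textup{(C1)} & $2$ & $2$ & $64,\ 128,\ 192$\\
\textup{(C2)} & $2$ & $3$ & $512,\ 1024,\ 1536$\\
\textup{(C3), (C4)} & $2$ & $8$ & $2^{17}$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
Among the odd primes at which $F$ is not full, let $q$ be the product of those with $v_p(d)\le6$, and $W$ the product of the others. By Lemma~\ref{lem:odd}, $d\ge2^vq^4W^7$, and the conditions at the primes dividing $W$ hold on a whole class modulo $W$.

Restrict a set $\{t_0+ux^2+My\}$ to a progression whose difference is prime to $M$. In terms of the index of the progression, the result is a set of the same kind. Hence, if $R_2$ contains a class modulo $2^j$, then $G\le2^jW\gap(q)$ and
\begin{equation}\label{eq:b1}
\mu\le2^{5j+5-v}\rho\,W^{-2},\qquad \rho=\gap(q)^5/q^4 .
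\end{equation}
Here $\rho=1$ for $q=1$, $\rho<\frac25$ for $q=3,5$, and $\rho\le\frac18$ otherwise, by Lemma~\ref{lem:gap}. If $R_2$ contains two consecutive classes modulo $4$, then $G\le W\gap(4q)$, so
\begin{equation}\label{eq:b2}
\mu\le243\cdot2^{5-v}W^{-2}\quad(q=1),\qquad \mu\le2^{11-v}\quad(q>1).
\end{equation}

If $F$ is full at $2$, then~\eqref{eq:b1} with $j=0$ forces $W=1$ and $q\le5$. Alternatives (i) and (ii) of Lemma~\ref{lem:two} are excluded by~\eqref{eq:b1} and~\eqref{eq:b2}. The same bounds force $q=W=1$ in (C2), (C3) and (C4). In (C1), \eqref{eq:b1} with $j=1$ forces $W=1$ and $q\le5$. There $R$ omits one class modulo $4$ and at most $(q-1)/2$ classes modulo $q$. So $q=3$ or $5$ would give $G\le3$ or $G\le4$ respectively, and $\mu\le\frac32$. Thus $q=1$. The lists of determinants follow from $d<8G^5$.
\end{proof}

\section{The cases (A), (B) and (C)}\label{sec:cases}

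Throughout this section we assume~\eqref{eq:big}, and we use~\eqref{eq:beta} and Lemma~\ref{lem:beta}.

\subsection{The case (A)}
Here $P=\theta$. For $d=1,2,5,7$ the largest possible $\theta$ is $\frac58,\frac34,\frac{33}{40},\frac{53}{56}$ respectively, and~\eqref{eq:big} fails. For $d=3,4,6$ the solutions are
\[
(d,P,\beta)=(3,\tfrac78,-\tfrac14),\quad(4,\tfrac78,-\tfrac14),\quad(4,1,-\tfrac38),\quad(6,1,-\tfrac38).
\]
The group is $(\Z/2)^2$ in the second and $\Z/4$ in the third. In the fourth, $\beta_2=-\frac18$ and $\beta_3=-\frac14$.

\subsection{The cases (B1) and (B2)}
Suppose first that $d=243$. Then $\theta\in\Z_3$ by Lemma~\ref{lem:odd}(3), so $8\theta$ is an integer. It is odd, because over $\Z_2$ the form is a sum of five terms $\frac12u\bar x^2$. Hence $P\le\frac{15}8$, and~\eqref{eq:big} fails.

Otherwise $d=p^4k$ with $p\nmid k$, and $F\cong ux^2+p\sum_{i=1}^4a_ix_i^2$ over $\Z_p$. Comparing determinants, we get
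\begin{equation}\label{eq:bp}
\e(\beta_p)=\leg{a_1a_2a_3a_4}p=\leg{2uk}p,\qquad R_p=\{ux^2+py:x,y\in\Z_p\}.
\end{equation}
So $\beta_p\in\{0,\frac12\}$. Thus $\theta\in\{\frac18,\frac58\}$ if $k=1$, $4\theta\in\Z$ if $k=2$, and $24\theta$ is odd if $k=3$.

Let $p=3$, so that $P\le\theta+1$. Then~\eqref{eq:big} leaves $(d,P)=(81,\frac{13}8)$ with $\beta_3=0$, and $(d,P)=(162,2)$ with $\beta_3=\frac12$, $\beta_2=\frac18$.

Let $p=5$, so that $P\le\theta+2$. If $k=1$, then~\eqref{eq:big} requires $P=\frac{21}8$, which is impossible since $\frac58\in R_5$. If $k=3$, then $P\le\frac{71}{24}$ and~\eqref{eq:big} fails. If $k=2$, then $P\in\{\frac{11}4,3\}$, and $P\ne3$ because $R_5$ contains $1$ or $2$. This leaves $(d,P)=(1250,\frac{11}4)$, with $\beta_5=0$ and $\beta_2=-\frac18$.

\subsection{The cases (C1)--(C4)}
In the $2$-adic coordinates of Lemma~\ref{lem:two}, make the variables outside $g$ divisible by suitable powers of $2$, and divide $F$ by the coefficient of $g$. The divisibility conditions define a coset of a sublattice of $L$ of $2$-power index. We thus obtain an integral shifted form $F'$ over $\Z$, of type $(1,4)$, as follows.
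\begin{center}
\begin{tabular}{lcccc}
\toprule
 & (C1) & (C2) & (C3) & (C4)\\
\midrule
$F'$ over $\Z_2$ & $N+g$ & $ux^2+g$ & $ux^2+g$ & $2ux^2+N+g$\\
$d'$ & $d/64$ & $d/256$ & $2$ & $4$\\
\bottomrule
\end{tabular}
\end{center}
Its invariants satisfy $\theta'\equiv\frac58-\beta'$ and $g(0)\in\theta'+\Z_2$. Define $\epsilon=\pm1$ by $u\equiv\epsilon\pmod4$.

\emph{Case \textup{(C1)}.} Here $R=\frac52-4\beta'+\{0,1,3\}+4\Z$. For $\beta'\in\{0,\pm\frac14\}$ this gives $P\le\frac32$. For $\beta'=\pm\frac1{12}$ it gives $P\le\frac{11}6$, with $d=192$. For $\beta'=\frac18$ it gives $P=1$. All of these violate~\eqref{eq:big}. So $\beta'=-\frac18$, $\theta'=\frac34$ and $(d,P)=(128,2)$.

\emph{Case \textup{(C2)}.} Here $\beta'=\frac\epsilon8+\beta''$, where $\beta''$ belongs to a group of order $d/512\le3$. Hence
\[
R=4\theta'+\{0,\epsilon\}+4\Z=\{2,3\}-4\beta''+4\Z,\qquad P=2-4\beta''.
\]
Only $\beta''=-\frac14$ satisfies~\eqref{eq:big}. So $(d,P)=(1536,3)$ and $\theta'=(7-\epsilon)/8$.

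\emph{Case \textup{(C3)}.} Here $\beta'=\frac\epsilon8$, so $R$ consists of integers and contains $10-2\epsilon+u+8\Z$. For $u\equiv1,3,5,7\pmod8$ this is the class of $1,7,5,3$. Since~\eqref{eq:big} requires $P\ge7$, we get $u\equiv3$, $P=7$ and $\theta'=\frac34$.

\emph{Case \textup{(C4)}.} Here $\beta'=\frac u8$, so $R$ contains $20-3u+8\Z=u+8\Z$. Hence $u\equiv7\pmod8$, $P=7$ and $\theta'=\frac34$.

\section{Proof of Theorem~\ref{thm:main} and sharpness}\label{sec:end}

\begin{lemma}[Splitting]\label{lem:split}
Let $F$ be integral on a $\Z_2$-lattice $L$, and let $y\in L^*$ have order $2^k>1$ modulo $L$. Suppose that $\varphi(y)=\varphi(-y)=a/2^{k+1}$ with $a$ odd.
\begin{enumerate}
\item If $Q(y)\equiv\varphi(y)\pmod1$, then $F\cong4^kQ(y)x^2+g$.
\item Let $U\ne0$ be a unimodular summand orthogonal to $y$. If $U$ is odd of rank at least $3$, or if $c\in L$, then $F\cong2^{k-1}ax^2+g$.
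\end{enumerate}
\end{lemma}
\begin{proof}
(1) The hypothesis says that $B(c,y)\in\Z_2$. For $z=2^ky$ we have $v_2(B(z,z))=k$, and $2^k$ divides $B(z,L)$ and $B(z,c)$. So $\Z_2z$ splits off, with integral shift.

(2) Since $\varphi(y)=\varphi(-y)$, we have $2B(c,y)\in\Z_2$. So $Q(y)-a/2^{k+1}$ lies in $\frac12\Z_2$, and in $\Z_2$ if $c\in L$. In the first case $Q(U)$ meets every class of $\frac12\Z_2/2\Z_2$. In the second, $U$ is even and $Q(U)=\Z_2$. Adding a vector of $U$ to $y$, we may therefore assume that $Q(y)\equiv a/2^{k+1}\pmod2$. Then $4^kQ(y)$ is $2^{k-1}a$ times the square of a unit, and (1) applies.
\end{proof}

\begin{proposition}\label{prop:count}
At most fifteen classes have $\mu>4$.
\end{proposition}
\begin{proof}
We first show that over $\Z_2$ the forms left by Section~\ref{sec:cases} have the following shapes, with $g$ unimodular.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
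\toprule
\multicolumn{2}{l}{$g$ of either parity} & \multicolumn{2}{l}{$g$ odd}\\
$(d,P)$ & $F$ & $(d,P)$ & $F$\\
\midrule
$(4,1)$ & $10x^2+g$ & $(3,\frac78)$, $(81,\frac{13}8)$ & $g$\\
$(6,1)$ & $-x^2+g$ & $(4,\frac78)$ & $-x^2-y^2+g$\\
$(162,2)$ & $x^2+g$ & $(1250,\frac{11}4)$ & $-x^2+g$\\
$(1536,3)$ & $-x^2+4g$ & $(128,2)$ & $N-4x^2+4g$\\
 & & $(2^{17},7)$ & $3x^2+16g$, \ $7x^2+8N+32g$\\
\bottomrule
\end{tabular}
\end{center}

A unimodular form of odd rank is odd. This settles $d=3$ and $d=81$, and two applications of Lemma~\ref{lem:split}(2) settle $(4,\frac78)$. For $d=2^{17}$ the form $g$ is odd because $g(0)\in\frac34+\Z_2$.

For $(4,1)$, $(6,1)$ and $(162,2)$, Lemma~\ref{lem:split}(2) applies if $F$ is odd. If $F$ is even, then $c\in L_2^*$ and $Q(c)\in\Z$. As $Q$ has no integral value on $L_2^*\setminus L_2$, we get $c\in L_2$, and the lemma applies again. For $d=1250$ the form $F$ is odd, so the lemma applies. Indeed, otherwise $Q$ itself would be an integral form with $\theta=1$ and $\beta=\pm\frac18$, contrary to~\eqref{eq:beta}.

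Let $d=128$, so that $F\cong N+4g_0$. The same argument shows that $F'$, and hence $g_0$, is odd. Let $y$ represent the nonzero dual class of $g_0$, and let $Q_0$ be the quadratic part of $g_0$. Adding a vector of the unimodular summand, we get $Q_0(y)\equiv-\frac14\pmod1$. By Lemma~\ref{lem:split}(1), $g_0\cong ux^2+g$ with $u\equiv3\pmod4$. Since $g(0)\in\frac34+\Z_2$, twice the shift of $g$ is a lattice vector at which $Q_0$ is odd. Adding it to $y$ changes $u$ by $4$ modulo $8$, so we may take $u=-1$.

Let $d=1536$, so that $F\cong ux^2+4g_0$. If $g_0$ is even, then $\theta'\in\Z_2$, so $u\equiv3\pmod4$. For either parity, we can therefore add a vector from the lattice of $g_0$ to the first basis vector to get $z$ with $Q(z)\equiv-1\pmod8$. Both $B(z,L_2)$ and $B(z,c)$ are even, so $z$ splits off with integral shift. Every vector orthogonal to $z$ has even $x$-coordinate, so $F$ is constant modulo $4$ along such vectors. Hence $F\cong-x^2+4g$.

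This gives fifteen possibilities, and it remains to see that each determines at most one class. The class of $F$ over $\Z_p$, for odd $p$, is determined by $d$ and the value of $\beta_p$ found in Section~\ref{sec:cases}. This follows from (I1), Lemma~\ref{lem:beta} and~\eqref{eq:bp}; for $d=1536$ note that $F\cong4F'$ over $\Z_3$. Hilbert reciprocity now determines the space over $\Q_2$, and Witt cancellation determines the space of $g$. By (I1), $g$ is determined by its parity. At every prime $F$ has a scaled unimodular summand of rank at least $3$, or a summand $2^kN$. So all primes are flexible, and Proposition~\ref{prop:lg}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:count} it suffices to check the entries of Table~\ref{tab:main} and their inequivalence. All the forms are primitive, and their determinants are read off directly.

Both $H_0$ and $H_1$ have value set $\Z$. So the thirteen forms $mH_i-\phi$ have value set $m\Z-\phi(\Z^3)$. Their values of $P$ follow from the residues $N\equiv0,1\pmod3$, $x^2\equiv0,1\pmod4$, $x^2\equiv0,\pm1\pmod5$ and
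\[
4x_3^2+4x_4^2+(x_3+x_4+2\bar x_5)^2\equiv1,4,8,9\pmod{16}.
\]
The values of $2\bar T$ are the odd sums of three squares. So $4\bar x_1^2-2\bar T\equiv0,4,6\pmod8$, and this expression takes the values $0$, $4$ and $8$. Thus $P=2$ for the form with $d=128$. The form $4(4\bar x_1^2-2\bar T)-x_2^2$ is $7$ modulo $8$ for odd $x_2$. For even $x_2$ it is divisible by $4$ but is not $4$ modulo $32$. It takes the value $32-25$, so $P=7$.

Equivalent primitive forms have the same $d$ and the same values. Of the two forms with $d=2^{17}$, only the second takes the value $0$. The forms with $i=0$ and $i=1$ differ in parity, except when $d=1536$. In that case, $B(z,L)\subset4\Z$ implies $Q(z)\in4\Z$ for $i=0$ but not for $i=1$.

Finally, $H_0-x_3^2-x_4^2-x_5^2$ has $P=1$ and $d=8$. So $\Gamma^{(9)}_{1,4}=4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:spec}}\label{sec:spec}

Now $F$ is primitive of a fixed indefinite type $(r,s)$ with $n\ge3$, and implied constants may depend on $n$. Let $\mathcal N(X)$ be the number of distinct values $\mu\ge1/X$. We use two further inputs.
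\begin{enumerate}
\item[(I4)] The sum of a non-principal character modulo $q$ over an interval of length $J\ge1$ is $O(q^{1/2}\log q)$ (P\'olya--Vinogradov), and is $O_\delta(J^{1/2}q^{3/16+\delta})$ (Burgess~\cite{Burgess}).
\item[(I5)] Any $J$ consecutive terms of a non-constant arithmetic progression of positive integers include $O(J^{3/4})$ squares, with an absolute constant (Bombieri, Granville and Pintz~\cite{BGP}).
\end{enumerate}

Call an odd prime $p$ \emph{generic} if $p\nmid d$, or if $v_p(d)=1$ and $c\notin L_p$. A generic prime is flexible, and $F$ is full there by Lemma~\ref{lem:odd}(1). Write $d=abm$, where $m$ is the product of the generic primes dividing $d$, and $a$ is the product of the other odd primes with $v_p(d)=1$. Every odd prime factor of $b$ occurs at least twice. If $q$ is the product of the thin primes, then $q^{n-1}\mid b$.

\subsection{The ramified part}
The next bound adapts an argument of Watson~\cite{Watson57}; see also~\cite[\S2.1]{GGSW}. We need it to be independent of $m$.

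\begin{proposition}\label{prop:P}
For every $\varepsilon>0$ we have $P\le P_1:=C_\varepsilon q^{3/8}(ab)^\varepsilon$.
\end{proposition}
\begin{proof}
Let $M$ be the product of the odd primes dividing $ab$. By Lemmas~\ref{lem:odd}(2) and~\ref{lem:blocks}, there is a progression $t_i=t_0+8i$ such that $t_i\in R$ whenever $(i,M)=1$ and the symbols $\leg ip$, $p\mid q$, take prescribed values. Consider the first $J$ indices with $t_i>0$. By M\"obius inversion and Burgess's bound, the number of them satisfying these conditions is
\[
2^{-\omega(q)}\Bigl(J\prod_{p\mid M}(1-p^{-1})+O_\delta\bigl(4^{\omega(M)}J^{1/2}q^{3/16+\delta}\bigr)\Bigr).
\]
Take $\delta=\varepsilon/10$ and $J=\lceil Cq^{3/8}M^\varepsilon\rceil$ with $C$ large. The number is then $\gg_\varepsilon JM^{-\varepsilon/10}$. By Proposition~\ref{prop:lg}(1), such a $t_i$ is a value of $F$ unless it lies in one of $O(2^{\omega(M)})$ rational square classes. By (I5), after clearing denominators, these classes contain $O(2^{\omega(M)}J^{3/4})$ of the $t_i$. This is smaller for large $C$, so $P\le8J$.
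\end{proof}

Since $q^{n-1}\le d$, we obtain $\mu\ll_\varepsilon d^{-7/16+\varepsilon}$. So only finitely many classes have $\mu\ge1/X$.

For $Y\ge2$, let $\mathcal F_Y$ consist of the forms for which every $p>Y$ is generic and $v_p(d)\le Y$ for all $p\le Y$. Let $\mathcal N_Y(X)$ count the distinct values $\mu\ge1/X$ on $\mathcal F_Y$.

\begin{lemma}\label{lem:tail}
We have $0\le\mathcal N(X)-\mathcal N_Y(X)\le\eta(Y)X^2$ for all $X$, where $\eta(Y)$ is finite and tends to $0$ as $Y\to\infty$.
\end{lemma}
\begin{proof}
Fix $(a,b,q)$. If $p\mid a$, then $R_p\subset\Z_p$. If $p\mid q$, then $F\cong ux^2+pg$ gives $R_p\subset p^{n-1}b^{-1}\Z_p$. With~\eqref{eq:mu} this shows that $P\in\frac{q^{n-1}}{8bm}\Z$. So for each $m$ there are at most $8bmq^{1-n}P_1$ possible values of $P$. Also $\mu\ge1/X$ implies $m\le X(2P_1)^n/(ab)$. The number of values of $\mu$ arising from $(a,b,q)$ is therefore
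\[
\ll X^2\,\frac{P_1^{2n+1}}{a^2b\,q^{n-1}}\ll_\varepsilon X^2\,\frac{q^{3(2n+1)/8}(ab)^{(2n+1)\varepsilon}}{a^2b\,q^{n-1}} .
\]
The sum of the last fraction over all $(a,b,q)$ is an Euler product. For $\varepsilon=0$ its factor at $p$ is $1+O(p^{-2}+p^{(19-10n)/8})=1+O(p^{-11/8})$, because $q^{n-1}\mid b$. So it converges when $\varepsilon$ is small in terms of $n$. Forms outside $\mathcal F_Y$ have $ab>Y$, and the lemma follows.
\end{proof}

\subsection{The squarefree part}
\begin{proposition}\label{prop:mainterm}
For fixed $Y$ we have $\mathcal N_Y(X)\sim C_YX^2$, where $C_Y>0$ depends only on $n$ and $Y$.
\end{proposition}
\begin{proof}
Constants may now depend on $Y$. Let $S$ be the set of primes $p\le Y$. Put $\Z_S=\Z[1/p:p\in S]$, $\Q_S=\prod_{p\in S}\Q_p$ and $K=4\prod_{p\in S}p$. We embed $\Q$ diagonally in $\R\times\Q_S$, and we give $[0,1]\times\prod\Z_p$ measure $1$.

A \emph{datum} $\tau$ is a choice, for each $p\in S$, of a class of primitive forms $F_p$ in $n$ variables over $\Z_p$ with $v_p(\det B_p)\le Y$. There are finitely many data. Put $d_\tau=\prod p^{v_p(\det B_p)}$ and $R_\tau=\prod F_p(\Z_p^n)$. Let $\epsilon_\tau$ be the product of the Hasse invariants $\prod_{i<j}(a_i,a_j)_p$ of the quadratic parts. Define
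\[
\Omega_\tau=\{(t_\infty,t_S):\ t_\infty>0,\ t_S\in R_\tau,\ t_S-j\notin R_\tau\text{ for all integers }1\le j<t_\infty\}.
\]
Each $F_p(\Z_p^n)$ is compact, lies in one class modulo $\Z_p$, and is open away from $0$. So $\Omega_\tau$ is bounded, has positive measure, and has a boundary of measure zero.

\emph{Existence of forms.} Let $F\in\mathcal F_Y$ have datum $\tau$. Then $d=d_\tau m$, where $m$ now denotes a squarefree integer prime to $K$. The least positive element $P_0$ of $R$ equals $y/m$, with $y\in\Z_S$ prime to $m$. We claim that a triple $(\tau,m,y)$ of this kind occurs if and only if
\begin{equation}\label{eq:exist}
\frac ym\in\Omega_\tau,\qquad (-1)^sd_\tau m\in(\det B_p)\Z_p^{\times2}\ \ (p\in S),\qquad \chi_m(y)=\epsilon_\tau\leg{d_\tau}m,
\end{equation}
where $\chi_m(y)=(-1)^{s(s-1)/2}\leg{(-1)^s2^ny}m$.

The first two conditions are clearly necessary. At $p\mid m$, the non-unit diagonal coefficient of $Q$ has the square class of $y/m$. So the space is $\langle1,\dots,1,u,ym\rangle$ with $u=(-1)^s2^{-n}d_\tau/y$, and its Hasse invariant is $\leg up$. The third condition is therefore Hilbert reciprocity.

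Conversely, assume~\eqref{eq:exist}. Prescribe $F_p$ at $p\in S$, the form
\[
x_1^2+\dots+x_{n-2}^2+ux_{n-1}^2+ym(x_n+1/m)^2
\]
at $p\mid m$, and unimodular forms elsewhere. By~\cite[Ch.~IV, Proposition~7]{Serre}, a rational space of type $(r,s)$ and determinant $(-1)^s2^{-n}d_\tau m$ has these localisations. A lattice and a shift in it can be prescribed at finitely many primes. We obtain $F\in\mathcal F_Y$ with $R=(y/m+\Z)\cap R_\tau$, which proves the claim.

\emph{Replacing $P$ by $P_0$.} By Proposition~\ref{prop:lg}(1), $P=P_0$ unless $n=3$ and $y$ is a square times a unit of $\Z_S$. In any case $P_0\le P\ll1$ by Proposition~\ref{prop:P}, and $P-P_0\in\Z$. So only $m\ll X$ matter. As $8d_\tau y$ is a positive integer of size $O(m)$, there are $O(m^{1/2})$ exceptional $y$ for each $m$. Hence, with an error $O(X^{3/2})$, we may count the distinct numbers $(2P_0)^n/d\ge1/X$.

\emph{Coincidences.} Write $d_\tau=\ell_\tau\rho_\tau^n$ with $\ell_\tau$ free of $n$th powers, and put $z=y/\rho_\tau$. Then
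\[
\frac{(2P_0)^n}{d}=\frac{(2z/m)^n}{\ell_\tau m}.
\]
This number determines $m$, as the product of the primes outside $S$ in its denominator. It then determines $\ell_\tau$ and $z$. So we must count triples $(\ell,m,z)$.

Put $\alpha=(-1)^sm\bmod K$ and $\epsilon=\chi_m(z)$. The last condition of~\eqref{eq:exist} reads $\epsilon=\epsilon_\tau\leg{d_\tau\rho_\tau}m$, and this Jacobi symbol is an even character of $m$ modulo $K$. So the last two conditions of~\eqref{eq:exist} depend only on $(\tau,\alpha,\epsilon)$, and not otherwise on $m$ or $s$. Let $\Omega(\ell,\alpha,\epsilon)$ be the union of the sets $\rho_\tau^{-1}\Omega_\tau$ over the data that satisfy them and have $\ell_\tau=\ell$. For each of the finitely many $(\ell,\alpha,\epsilon)$ we have to count the pairs $(m,z)$ with
\begin{equation}\label{eq:pairs}
(-1)^sm\equiv\alpha\ (\mathrm{mod}\ K),\quad \chi_m(z)=\epsilon,\quad \frac zm\in\Omega(\ell,\alpha,\epsilon),\quad m\le\frac X\ell\Bigl(\frac{2z}m\Bigr)^n .
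\end{equation}

\emph{Equidistribution.} Let $\Omega\subset\R\times\Q_S$ be bounded, with boundary of measure zero, and let $\phi$ be Euler's function. As $m\to\infty$,
\begin{equation}\label{eq:equi}
\#\{z\in\Z_S:\ z/m\in\Omega,\ \chi_m(z)=\epsilon\}=\bigl(\tfrac12\operatorname{vol}\Omega+o(1)\bigr)\phi(m).
\end{equation}
It suffices to prove this for $\Omega=I\times(\xi+M\prod\Z_p)$, where $I$ is an interval, $\xi\in\Z_S$, and $M$ is a product of powers of primes in $S$. Then $z=m\xi+Mi$, where the integer $i$ runs over an interval of length $m|I|/M$, and $\leg zm=\leg Mm\leg im$. As $m$ is squarefree, \eqref{eq:equi} follows from M\"obius inversion and the P\'olya--Vinogradov inequality.

The sum of $\phi(m)$ over squarefree $m\le x$ in any reduced class modulo $K$ is asymptotic to $\kappa_Sx^2$, where $\kappa_S=\frac1{2K}\prod_{p\notin S}(1-2p^{-2}+p^{-3})$. Cut $\Omega(\ell,\alpha,\epsilon)$ into thin slices according to the real coordinate, and apply~\eqref{eq:equi} to each slice. The total number of solutions of~\eqref{eq:pairs} is then asymptotic to $C_YX^2$, with
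\begin{equation}\label{eq:CY}
C_Y=\frac{\kappa_S}2\sum_{\ell,\alpha,\epsilon}\frac1{\ell^2}\int_{\Omega(\ell,\alpha,\epsilon)}(2t_\infty)^{2n}\,dt .
\end{equation}
This does not involve $(r,s)$. It is positive, since every datum occurs for some $(\alpha,\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The positive values of $\mu$ are rational by~\eqref{eq:mu}, and finiteness was shown after Proposition~\ref{prop:P}. The families $\mathcal F_Y$ increase with $Y$. So $C_Y$ is non-decreasing, and it is bounded by Lemma~\ref{lem:tail}. Write its limit as $\gamma_n^2$ with $\gamma_n>0$. Lemma~\ref{lem:tail} and Proposition~\ref{prop:mainterm} give $\mathcal N(X)\sim\gamma_n^2X^2$. Now take $X=1/\Gamma^{(k)}_{r,s}$, for which $\mathcal N(X)=k$.
\end{proof}

\begin{remark}[Two variables]\label{rem:two}
The form $Q=kx^2+kxy-y^2$, $k\ge1$, is invariant under $y\mapsto kx-y$ and under $(x,y)\mapsto(x+y,-y)$. Represent a positive value with $x>0$ least and $y\le kx/2$. Positivity gives $x+y>0$, so minimality gives $y\ge0$, and then $Q\ge k$. Hence $\mu=4k/(k+4)$ for $c=0$. These values accumulate at $4$, so Theorem~\ref{thm:spec} fails for $n=2$.
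\end{remark}

\section{Concluding remarks}

\emph{Equality.} Exactly three classes of type $(1,4)$ are critical, and every other class has $\mu\le512/81$. The extremal form $Q_*$ of~\cite{Kahlon}, with its shift, becomes after doubling an odd primitive form with $d=4$. It is therefore equivalent to $H_1-T$.

\emph{What remains open.} We have not listed the classes with $\mu=4$. The constant $\gamma_n^2$ is obtained as the increasing limit of the quantities~\eqref{eq:CY}, and we have no closed form for it. We have also made no attempt to bound the error term in Theorem~\ref{thm:spec}.

\begin{thebibliography}{99}\small
\bibitem{BDH} R.~P. Bambah, V.~C. Dumir and R.~J. Hans-Gill, \emph{Positive values of non-homogeneous indefinite quadratic forms II}, J. Number Theory 18 (1984), 313--341.
\bibitem{BKR} S. Bhardwaj, L. Kathuria and M. Raka, \emph{Positive values of non-homogeneous quadratic forms of type $(1,4)$: a conjecture of Bambah, Dumir and Hans-Gill}, preprint.
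\bibitem{Blij} F. van der Blij, \emph{An invariant of quadratic forms mod $8$}, Indag. Math. 21 (1959).
\bibitem{BGP} E. Bombieri, A. Granville and J. Pintz, \emph{Squares in arithmetic progressions}, Duke Math. J. 66 (1992).
\bibitem{Burgess} D.~A. Burgess, \emph{On character sums and $L$-series II}, Proc. London Math. Soc. (3) 13 (1963).
\bibitem{CO} W.~K. Chan and B.-K. Oh, \emph{Representations of integral quadratic polynomials}, arXiv:1208.6060.
\bibitem{DT} F. Deloup and V. Turaev, \emph{On reciprocity}, arXiv:math/0512050.
\bibitem{DHG} V.~C. Dumir and R.~J. Hans-Gill, \emph{The second minimum for positive values of non-homogeneous ternary quadratic forms of type $(1,2)$}, Ranchi Univ. Math. J. 28 (1997), 65--75.
\bibitem{DS} V.~C. Dumir and R. Sehmi, \emph{Positive values of non-homogeneous indefinite quadratic forms of type $(1,4)$}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994).
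\bibitem{GGSW} A. Gamburd, A. Ghosh, P. Sarnak and J.~P. Whang, \emph{On indefinite integral ternary quadratic forms}, arXiv:2603.05849.
\bibitem{Jackson} T.~H. Jackson, \emph{Gaps between values of quadratic polynomials}, J. London Math. Soc. (2) 3 (1971).
\bibitem{JW} B.~W. Jones and G.~L. Watson, \emph{On indefinite ternary quadratic forms}, Canad. J. Math. 8 (1956).
\bibitem{Kahlon} V. Kahlon, \emph{Positive values of inhomogeneous quadratic forms of type $(1,4)$: the constant $\Gamma_{1,4}=8$}, arXiv:2610.41223.
\bibitem{Kneser} M. Kneser, \emph{Darstellungsma\ss e indefiniter quadratischer Formen}, Math. Z. 77 (1961).
\bibitem{MM} G.~A. Margulis and A. Mohammadi, \emph{Quantitative version of the Oppenheim conjecture for inhomogeneous quadratic forms}, Duke Math. J. 158 (2011).
\bibitem{OM} O.~T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.
\bibitem{RR} M. Raka and U. Rani, \emph{Positive values of non-homogeneous indefinite quadratic forms of type $(1,4)$}, Proc. Indian Acad. Sci. Math. Sci. 107 (1997).
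\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Springer, 1973.
\bibitem{Vulakh} L.~Ya. Vulakh, \emph{On minima of rational indefinite quadratic forms}, J. Number Theory 21 (1985).
\bibitem{Watson57} G.~L. Watson, \emph{The minimum of an indefinite quadratic form with integral coefficients}, J. London Math. Soc. 32 (1957).
\bibitem{Watson62} G.~L. Watson, \emph{Indefinite quadratic forms in many variables: the inhomogeneous minimum and a generalization}, Proc. London Math. Soc. (3) 12 (1962).
\end{thebibliography}

\end{document}
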